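\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Expect}{E}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Multiblock Space--Time Codes from Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shehadeh and Kschischang constructed rate--diversity optimal multiblock
space--time codes of arbitrary dimensions from linearized Reed--Solomon
codes. The difficult step in their theorem is that the latter codes have
maximum sum-rank distance, a result imported from the theory of skew
polynomials. We give a self-contained proof of the full theorem in which
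this step takes one substitution and two uses of the fact that a nonzero
polynomial has no more roots than its degree. The substitution adjoins a
$(q-1)$th root of a primitive element and turns the generator matrix into
that of a Gabidulin code with rescaled columns. The proof needs neither
noncommutative algebra nor induction.
\end{abstract}

\begin{IEEEkeywords}
Gabidulin codes, linearized Reed--Solomon codes, rate--diversity tradeoff,
space--time codes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{he} rate--diversity tradeoff for a channel with $L$ fading
blocks can be met with equality for every number of antennas, every block
duration, and every admissible diversity gain, using suitable constellations
of $q>L$ points. This is the main theorem of Shehadeh and Kschischang
\cite{SK}, who state it as two constructions named SRA and SRB. They deduce
it from several quoted results. The substantial one is the theorem of
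Mart\'{i}nez-Pe\~{n}as \cite{MP} that linearized Reed--Solomon codes are
\textit{maximum sum-rank distance (MSRD)}. The present paper contributes the
following:

1) We prove the MSRD property of these codes in three short paragraphs
(Theorem~\ref{MSRD}). After a substitution, all $L$ blocks of a codeword are
values of one ordinary polynomial, and it remains only to count the roots of
that polynomial.

2) We obtain the theorem of \cite{SK} for the same codes and all of the same
parameters (Theorem~\ref{Main}), assuming only textbook facts. The other
results on which it depends have short standard proofs, which we include so
that no part of the work is left to a citation.

Section~\ref{Setting-Sec} fixes the model, proves the two basic results on
diversity, and compares our argument with earlier ones.
Section~\ref{Construction-Sec} defines the codes and proves the theorem. The
new argument is in Section~\ref{LRS-Sec}, which can be read on its own.
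Section~\ref{Conclusion-Sec} closes with two questions.

\section{Setting and Basic Results}\label{Setting-Sec}

\subsection{Channel Model}

We use the model of \cite{LK,SK}. There are $n_t$ transmit antennas, $n_r$
receive antennas, and $L$ fading blocks of duration $T$. An
\textit{$L$-block $n_t\times T$ space--time code} $\mathcal{X}$ is a finite
set of at least two matrices $X=[X_1\ \cdots\ X_L]$ with
\textit{sub-codewords} $X_\ell\in\mathbb{C}^{n_t\times T}$. A uniformly
chosen codeword $X$ is received as
\begin{equation*}
Y_\ell=\rho H_\ell X_\ell+W_\ell,\qquad \ell=1,\dots,L.
\end{equation*}
The entries of the $n_r\times n_t$ matrices $H_\ell$ and the $n_r\times T$
matrices $W_\ell$ are standard complex Gaussian variables, independent of one
another and of $X$. The scale $\rho>0$ is set by
$\rho^2\Expect\lVert X\rVert_\mathsf{F}^2=LT\cdot\mathsf{SNR}$. The receiver
knows the $H_\ell$ and outputs the codeword $X'$ minimizing
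$\sum_\ell\lVert Y_\ell-\rho H_\ell X'_\ell\rVert_\mathsf{F}^2$. Its error
probability is denoted by $P_e$.

\begin{definition}[Transmit Diversity Gain]
The code has \textit{transmit diversity gain} $d$ if
$\log P_e/\log\mathsf{SNR}\to-n_rd$ as $\mathsf{SNR}\to\infty$.
\end{definition}

\begin{theorem}[Sum-Rank Criterion \cite{TSC,LWKC,EH,LK}]\label{Criterion}
The transmit diversity gain of $\mathcal{X}$ is
\begin{equation*}
d=\min_{\substack{X,X'\in\mathcal{X}\\X\neq X'}}\
\sum_{\ell=1}^L\rank(X_\ell-X'_\ell).
\end{equation*}
\end{theorem}

\begin{proof}
Fix $X\neq X'$, and let $P(X,X')$ be the probability that the receiver
prefers $X'$ to $X$ when $X$ is sent. Ties have probability zero, so
$P(X,X')=\Expect Q(\rho\sqrt{Z/2})$, where $Q$ is the Gaussian tail function
and $Z=\sum_\ell\lVert H_\ell(X_\ell-X'_\ell)\rVert_\mathsf{F}^2$.

Put $s=n_r\sum_\ell\rank(X_\ell-X'_\ell)$. By the singular value
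decomposition and the unitary invariance of the $H_\ell$, the variable $Z$ is
distributed as $z(\mathbf{h})=\sum_{i=1}^s\lambda_i|h_i|^2$, with constants
$\lambda_i>0$ and $\mathbf{h}$ standard Gaussian in $\mathbb{C}^s$. Rescaling
$\mathbf{h}$ by $\rho$ gives
\begin{equation*}
\rho^{2s}P(X,X')=\frac{1}{\pi^s}\int_{\mathbb{C}^s}
Q\bigl(\sqrt{z(\mathbf{h})/2}\,\bigr)\,
e^{-\lVert\mathbf{h}\rVert^2/\rho^2}\,d\mathbf{h}.
\end{equation*}
Since $0<Q(t)\leq e^{-t^2/2}$ for $t\geq0$, this increases to a finite
positive limit as $\rho\to\infty$. Finally, $\rho^2$ is proportional to
$\mathsf{SNR}$, and $P_e$ lies between $|\mathcal{X}|^{-1}\max P(X,X')$ and
$\sum P(X,X')$, both taken over pairs of distinct codewords.
\end{proof}

\subsection{The Rate--Diversity Tradeoff}

A \textit{constellation} is a finite set $\mathcal{A}\subset\mathbb{C}$ with
at least two points. A code is \textit{completely over} $\mathcal{A}$ if all
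entries of its codewords lie in $\mathcal{A}$. Its \textit{rate} is then
$R=(LT)^{-1}\log_{|\mathcal{A}|}|\mathcal{X}|$. From here on, we write
\begin{equation*}
m=\max\{n_t,T\},\qquad n=\min\{n_t,T\}.
\end{equation*}
Theorem~\ref{Criterion} shows that $1\leq d\leq Ln$.

\begin{theorem}[Rate--Diversity Tradeoff \cite{EH,LK}]\label{Tradeoff}
If $\mathcal{X}$ is completely over $\mathcal{A}$ and has transmit diversity
gain $d$, then
\begin{equation}\label{Singleton}
|\mathcal{X}|\leq|\mathcal{A}|^{m(Ln-d+1)}.
\end{equation}
Equivalently, $R\leq n_t-\frac{d-1}{L}\max\{n_t/T,1\}$.
\end{theorem}

\begin{proof}
Transpose the sub-codewords if necessary, so that a codeword consists of $Ln$
columns of length $m$. The rank of a matrix is at most its number of nonzero
columns. By Theorem~\ref{Criterion}, distinct codewords therefore differ in
at least $d$ columns, so the first $Ln-d+1$ columns determine the codeword.
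\end{proof}

A code with equality in \eqref{Singleton} is called \textit{rate--diversity
optimal}.

\subsection{Existing Proofs}\label{Existing-Sec}

For $L=1$, optimal codes are obtained by mapping Gabidulin codes \cite{Gab}
into a constellation \cite{LGB,LK,PSBF}. The distance of a Gabidulin code is
found by counting the roots of a polynomial $\sum_iu_ix^{q^i}$. Lu and Kumar
\cite{LK} treat several blocks by slicing one Gabidulin codeword, which
requires $T\geq Ln_t$. The use of linearized Reed--Solomon codes in \cite{SK}
removes this requirement.

The proofs known to us that linearized Reed--Solomon codes are MSRD work in a
noncommutative ring of skew polynomials. The original one \cite{MP} builds on
the evaluation theory of Lam and Leroy \cite{LL} and passes through skew
Reed--Solomon codes and a second metric. The monograph \cite{MSK} also
develops skew polynomials before turning to space--time codes. Gopi and
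Guruswami \cite{GG} give an accessible derivation from right Euclidean
division, a product rule for evaluation, conjugacy classes, and centralizers.
Neri \cite{Neri}, extending results of Caruso and of McGuire and Sheekey,
expresses the nullity of each block through a greatest common right divisor
and through an eigenspace of a product of companion matrices. We use none of
these tools.

The closest argument is that of Giannoni, Micheli, and Papikian
\cite[Sec.~3.2]{GMP}. They construct sum-rank codes, including an MSRD
family, by restricting endomorphisms of a Drinfeld module to its torsion
modules. They bound the distance by placing the direct sum of the blockwise
kernels inside the root space of one polynomial, and the last step of our
proof is this same count. Their route uses the structure of torsion modules
and their Chinese remainder decomposition. It also leaves open how their
codes relate to linearized Reed--Solomon codes, so it does not give the SRA
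and SRB constructions. What we add is the substitution \eqref{Evaluation}. It
applies the count directly to the generator matrix used in \cite{SK}, and it
replaces the theory of torsion by one more root count.

Two further ingredients are known. Baumbaugh and Manganiello \cite{BM}
enlarged the field in order to bring the roots of a skew polynomial into one
conjugacy class. The irreducibility of $y^{q-1}-\alpha$ for primitive
$\alpha$, which we reprove in passing, is classical \cite[Ch.~3]{LN}.

\section{Code Construction}\label{Construction-Sec}

We first bound ranks over $\F_q$, then transfer the bound to $\mathbb{C}$,
and finally compare it with Theorem~\ref{Tradeoff}.

\subsection{Linearized Reed--Solomon Codes}\label{LRS-Sec}

Let $q>L$ be a prime power, let $n\leq m$, and let $1\leq k\leq Ln$. Fix a
primitive element $\alpha$ of $K=\F_{q^m}$ and a basis
$\beta_1,\dots,\beta_m$ of $K$ over $\F_q$. Write $[i]=(q^i-1)/(q-1)$.

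\begin{definition}[Linearized Reed--Solomon Code \cite{MP}]\label{LRS-Def}
For $\ell=1,\dots,L$, let $G_\ell\in K^{k\times n}$ have entries
\begin{equation}\label{Generator}
(G_\ell)_{ij}=\alpha^{(\ell-1)[i]}\beta_j^{q^i},
\qquad 0\leq i<k,\quad 1\leq j\leq n.
\end{equation}
The code encodes $\mathbf{u}=(u_0,\dots,u_{k-1})\in K^k$ as
$(\mathbf{u}G_1,\dots,\mathbf{u}G_L)$.
\end{definition}

These are the sub-codeword generators of \cite{SK}, where the entry
\eqref{Generator} is written $\mathcal{D}^i_{\alpha^{\ell-1}}(\beta_j)$.

Let $C_\ell(\mathbf{u})\in\F_q^{m\times n}$ be the matrix whose $j$th column
lists the coordinates of $(\mathbf{u}G_\ell)_j$ in any fixed basis of $K$
over $\F_q$. It depends additively on $\mathbf{u}$. A vector
$\mathbf{v}\in\F_q^n$ is in its null space exactly when
$\sum_jv_j(\mathbf{u}G_\ell)_j=0$.

\begin{theorem}[MSRD Property \cite{MP}]\label{MSRD}
For every nonzero $\mathbf{u}\in K^k$,
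\begin{equation*}
\sum_{\ell=1}^L\rank C_\ell(\mathbf{u})\geq Ln-k+1.
\end{equation*}
\end{theorem}

\begin{proof}
Take $\theta$ in an extension field of $K$ with $\theta^{q-1}=\alpha$, so
that $\theta^{q^i}=\alpha^{[i]}\theta$ for all $i\geq0$. Put
$f(x)=\sum_{i=0}^{k-1}u_ix^{q^i}$. Comparing with \eqref{Generator} gives
\begin{equation}\label{Evaluation}
f(\theta^{\ell-1}\beta_j)=\theta^{\ell-1}(\mathbf{u}G_\ell)_j.
\end{equation}

The $Ln$ points $\theta^{\ell-1}\beta_j$ are linearly independent over
$\F_q$. Since the $\beta_j$ are, it suffices to show that any $g\in K[y]$ of
degree less than $L$ with $g(\theta)=0$ is zero. The map $x\mapsto x^{q^m}$
fixes $K$, so it sends roots of $g$ to roots of $g$. It multiplies $\theta$
by $\gamma=\alpha^{[m]}\in K$, which has order $q-1$ because $\alpha$ is
primitive. Thus $g$ has the $q-1\geq L$ distinct roots
$\theta,\gamma\theta,\dots,\gamma^{q-2}\theta$, and $g=0$.

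Let $w=\sum_\ell\rank C_\ell(\mathbf{u})$. There are $q^{Ln-w}$ ways to
choose a vector $(v_{\ell1},\dots,v_{\ell n})$ in the null space of each
$C_\ell(\mathbf{u})$. By independence, different choices give different
elements $x=\sum_{\ell,j}v_{\ell j}\theta^{\ell-1}\beta_j$. Since $f$ is
$\F_q$-linear, \eqref{Evaluation} shows that each of them satisfies
\begin{equation*}
f(x)=\sum_{\ell=1}^L\theta^{\ell-1}
\sum_{j=1}^nv_{\ell j}(\mathbf{u}G_\ell)_j=0.
\end{equation*}
But $f$ is a nonzero polynomial of degree at most $q^{k-1}$. Hence
$Ln-w\leq k-1$.
\end{proof}

\begin{example*}
Take $q=3$ and $L=m=n=k=2$, with $\alpha^2=\alpha+1$ and
$(\beta_1,\beta_2)=(1,\alpha)$. Then $\theta^2=\alpha$, and the four points
are $1,\theta^2,\theta,\theta^3$, a basis of $\F_{81}$ over $\F_3$. The
Gabidulin code on these points has generator matrix
\begin{equation*}
\left[\begin{array}{cc|cc}
1&\theta^2&\theta&\theta^3\\
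1&\theta^6&\theta^3&\theta^9
\end{array}\right].
\end{equation*}
Dividing the last two columns by $\theta$ leaves
\begin{equation*}
[\,G_1\mid G_2\,]=
\left[\begin{array}{cc|cc}
1&\alpha&1&\alpha\\
1&\alpha^3&\alpha&\alpha^4
\end{array}\right],
\end{equation*}
whose entries lie in $\F_9$. The encoder never uses $\theta$.
\end{example*}

\begin{remark*}
In general, the values \eqref{Evaluation} form a Gabidulin codeword over
$K(\theta)$. In a suitable basis, its matrix is block diagonal with blocks
$C_\ell(\mathbf{u})$, padded with zero rows. Slicing transmits an entire
Gabidulin codeword, whereas here only the diagonal blocks are sent. This is
why the condition $T\geq Ln_t$ disappears.
\end{remark*}

\begin{remark*}
The set $\theta^{\ell-1}K$ consists of the $q^m$ solutions of
$x^{q^m}=\gamma^{\ell-1}x$. These are the torsion modules at primes of degree
one for the Drinfeld module behind the explicit MSRD family of \cite{GMP}.
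For such primes, \eqref{Evaluation} thus identifies that family as linearized
Reed--Solomon codes.
\end{remark*}

\subsection{Rank-Metric-Preserving Maps}

Maps on scalars will be applied to matrices entry by entry.

\begin{definition}[Rank-Metric-Preserving Map \cite{SK}]
A bijection $\phi$ from $\F_q$ onto a constellation is
\textit{rank-metric-preserving} if
\begin{equation*}
\rank(\phi(C)-\phi(D))\geq\rank(C-D)
\end{equation*}
for all $C,D\in\F_q^{n_t\times T}$.
\end{definition}

Such a map is part of the hypothesis of the main theorem. The three families
used in \cite{SK} all come from reduction modulo a prime, an idea found in
various forms in \cite{LGB,LK,KR,PSBF}.

\begin{proposition}[Lifting]\label{Lifting}
Let $\Lambda$ be a subring of $\mathbb{C}$, let $\psi\colon\Lambda\to\F_q$ be
a ring homomorphism, and let $\phi\colon\F_q\to\Lambda$ satisfy
$\psi(\phi(z))=z$ for all $z$. For any complex $a\neq0$ and $b$, the map
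$a\phi+b$ is rank-metric-preserving onto its image.
\end{proposition}

\begin{proof}
The map is injective, and $a$ and $b$ do not affect ranks of differences.
Applying $\psi$ to a minor of $\phi(C)-\phi(D)$ gives the corresponding minor
of $C-D$. If the latter is nonzero, so is the former.
\end{proof}

The families are obtained as follows, with $p$ a prime.
\begin{itemize}
\item \textit{Gaussian and Eisenstein constellations.} Let $\Lambda$ be the
ring of Gaussian or Eisenstein integers, and let $\Pi\in\Lambda$ have
$|\Pi|^2=p$. The ring $\Lambda/\Pi\Lambda$ has $p$ elements, so it is $\F_p$.
Let $\psi$ be the quotient map, and let $\phi$ select an element of least
modulus from each coset.
\item \textit{$p$-PSK.} Let $\zeta=e^{2\pi\imath/p}$ and
$\Lambda=\mathbb{Z}[\zeta]$. The minimal polynomial $1+y+\dots+y^{p-1}$ of
$\zeta$ vanishes modulo $p$ at $y=1$, so $\psi(\zeta)=1$ defines a
homomorphism onto $\F_p$. For $0\leq z<p$, put
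$\phi(z)=\sum_{i=0}^{z-1}\zeta^i$. Then $\psi(\phi(z))=z$, and
$(\zeta-1)\phi(z)+1=\zeta^z$ is the PSK map.
\end{itemize}
In particular, a rank-metric-preserving map is available for every prime $q$.

\subsection{Rate--Diversity Optimal Multiblock Space--Time Codes}

The last deduction follows \cite{SK}, with both constructions treated at
once.

\begin{theorem}[SRA and SRB Constructions \cite{SK}]\label{Main}
Let $n_t,T,L,d$ be positive integers with $d\leq L\min\{n_t,T\}$. Let $q>L$
be a prime power, and let $\phi\colon\F_q\to\mathcal{A}$ be
rank-metric-preserving. Form the matrices $C_\ell(\mathbf{u})$ of
Section~\ref{LRS-Sec} with $m=\max\{n_t,T\}$, $n=\min\{n_t,T\}$, and
$k=Ln-d+1$. Set
\begin{equation*}
X_\ell(\mathbf{u})=
\begin{cases}
\phi\bigl(C_\ell(\mathbf{u})^\intercal\bigr)
&\text{(SRA, for $T\geq n_t$),}\\
\phi\bigl(C_\ell(\mathbf{u})\bigr)
&\text{(SRB, for $T\leq n_t$),}
\end{cases}
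\end{equation*}
where either choice may be made if $T=n_t$. Then
\begin{equation*}
\mathcal{X}=\bigl\{[X_1(\mathbf{u})\ \cdots\ X_L(\mathbf{u})]
\bigm|\mathbf{u}\in K^k\bigr\}
\end{equation*}
is an $L$-block $n_t\times T$ space--time code completely over $\mathcal{A}$.
It has transmit diversity gain $d$ and is rate--diversity optimal.
\end{theorem}

\begin{proof}
Let $\mathbf{u}\neq\mathbf{u}'$. Transposition preserves rank, so the
hypothesis on $\phi$ and Theorem~\ref{MSRD} give
\begin{equation*}
\sum_{\ell=1}^L\rank\bigl(X_\ell(\mathbf{u})-X_\ell(\mathbf{u}')\bigr)
\geq\sum_{\ell=1}^L\rank C_\ell(\mathbf{u}-\mathbf{u}')\geq d.
\end{equation*}
As $d\geq1$, distinct messages give distinct codewords, and
$|\mathcal{X}|=q^{m(Ln-d+1)}$. By Theorem~\ref{Criterion}, the transmit
diversity gain $d'$ of $\mathcal{X}$ is at least $d$. By
Theorem~\ref{Tradeoff}, $|\mathcal{X}|\leq q^{m(Ln-d'+1)}$. Therefore $d'=d$,
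and equality holds in \eqref{Singleton}.
\end{proof}

Taking $T=n_t$ gives minimal delay codes at every point of the tradeoff, for
any number of fading blocks.

\section{Concluding Remarks}\label{Conclusion-Sec}

The algebra behind optimal multiblock codes comes down to two root counts.
The first separates the blocks and uses $L<q$. The second is the count
familiar from the single-block case. The argument covers the codes of
Definition~\ref{LRS-Def}, which are all that \cite{SK} requires. We make no
claim about the version over arbitrary division rings in \cite{MP}. Two
questions suggest themselves:

1) Multiplying the $\ell$th block by $\theta^{\ell-1}$ turns sum-rank
distance into rank distance, so a Gabidulin decoder over $K(\theta)$ also
decodes the underlying finite field code. Can this be combined with the
suboptimal space--time decoder of \cite{PSBF} at a reasonable cost?

2) In this proof, the number of blocks is limited by the degree $q-1$ of
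$\theta$ over $K$. Can other spaces of evaluation points give nearly optimal
codes when $L$ exceeds the constellation size?

\end{document}
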